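\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Multiple blow-up at collapsing poles for Liouville equations and Toda systems: existence, uniqueness and exact multiplicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Toda systems of arbitrary rank on a closed surface, with arbitrary smooth potentials, when any number of poles with real weights collapse at one point.

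We prove that each nondegenerate solution of the Bethe equations of the Gaudin model, together with a nondegenerate solution of the limit system, generates exactly one family of solutions that blow up without concentration. These solutions are nondegenerate, and we determine their profile up to an error $o(1)$.

For the Liouville equation, with simple poles or with almost any real weights in generic position, we show that there are no other such solutions, and we compute their exact number.
\end{abstract}

\section{Introduction}

{\renewcommand\thefootnote{}\footnotetext{MSC: 35J61, 35J47, 35B44. Keywords: singular Liouville equations, Toda systems, collapsing poles, local uniqueness, Bethe ansatz.}}

When the poles of a Liouville type equation are fixed, a blow-up sequence concentrates all of its mass at finitely many points \cite{BM,Li,BT}. Lin and Tarantello \cite{LT} discovered that this fails when poles collapse. Part of the mass may concentrate at the collision point, while the rest converges to a solution of a new equation. Such collisions occur in the shadow systems attached to Toda systems \cite{LLWY}, and in the study of surfaces of mean curvature one in hyperbolic 3-manifolds \cite{Ta2}.

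For integer weights, Tarantello \cite{Ta} proved that the blow-up mass belongs to $8\pi\N$ and described the profile when it equals $8\pi$, leaving open the description of multiple blow-up. Estimates for two poles had been obtained in \cite{LLTY}. The converse questions are which profiles occur, and for how many solutions. For two poles and one bubble they were answered by Lee, Lin and Yang \cite{LLY} (existence) and by Lee and Lin \cite{LL} (uniqueness). The degree formulas of \cite{CL}, and the recent ones for the $SU(3)$ system \cite{LLWYZ}, give signed counts of the whole solution set.

Here we treat any number of poles, bubbles and equations.

\medskip

Let $X$ be a closed oriented surface of unit area. Let $A=(a_{ij})$ be an invertible $N\times N$ generalized Cartan matrix: $a_{ii}=2$, the other entries are non-positive integers, and $a_{ij}=0$ if and only if $a_{ji}=0$. Given $\rho_i>0$ and smooth $h_i>0$, consider
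\begin{equation}\label{mf}
-\Delta v_i=\sum_{j}a_{ij}\rho_j\Big(\frac{h_je^{v_j}}{\int_X h_je^{v_j}}-1\Big)-4\pi(D_i-|D_i|),
\end{equation}
where $D_i$ is a finite combination of Dirac measures, of total mass $|D_i|$. Solutions are counted up to additive constants. For $N=1$ this is the mean field equation with parameter $2\rho_1$. Setting $e^{u_i}=\rho_ih_ie^{v_i}/\int_Xh_ie^{v_i}$, we obtain the equivalent system
\begin{equation}\label{sys}
\Delta u_i+\sum_j a_{ij}e^{u_j}=f_i+4\pi D_i ,
\end{equation}
with $f_i=\Delta\ln h_i+\sum_ja_{ij}\rho_j-4\pi|D_i|$. The masses $\int_Xe^{u_i}=\rho_i$ are determined by $f$ and $D$. If $G$ is the Green operator of $-\Delta$, the regular part $u_i+4\pi GD_i$ of a solution is understood to be continuous. A solution is \emph{nondegenerate} if the system $\Delta\varphi_i+\sum_ja_{ij}e^{u_j}\varphi_j=0$ has no continuous solution $\varphi\neq0$.

We fix a conformal coordinate $z$ centered at a point $0\in X$. A conformal change of metric only modifies $u$ and $f$ by smooth functions, so we assume that the metric is $|dz|^2$ near $0$. We keep $f$ fixed and let the poles collapse as $\tau\to0^+$:
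\begin{equation}\label{poles}
D_i^\tau=E_i+\sum_{k=1}^s\alpha_{ik}\,\delta_{\tau p_k}.
\end{equation}
Here $p_1,\dots,p_s\in\C$ are distinct, the $\alpha_{ik}\ge0$ are real, and $E_i\geq 0$ collects fixed poles different from $0$.

A \emph{configuration} $\bt$ is a finite unordered family of points $t_\nu\in\C$, each with a colour $i(\nu)\in\{1,\dots,N\}$ and a charge $n_\nu$. We write $a_{i\nu}=a_{i\,i(\nu)}$ and $a_{\nu\nu'}=a_{i(\nu)i(\nu')}$. We require that $t_\nu\ne t_{\nu'}$ whenever $\nu\neq\nu'$ and $a_{\nu\nu'}\ne0$, and that each point is
\begin{itemize}
\item either \emph{free}: $n_\nu=1$, and $t_\nu\ne p_k$ whenever $\alpha_{i(\nu)k}\ne0$;
\item or \emph{pinned}: $t_\nu=p_k$ for some $k$, and $n_\nu=1+\alpha_{i(\nu)k}$ is not an integer.
\end{itemize}
We also require that
\[
\gamma_i:=\sum_k\alpha_{ik}-\sum_ja_{ij}m_j>-1,\qquad\text{where } m_j=\sum_{i(\nu)=j}n_\nu .
\]
The \emph{limit system} is \eqref{sys} with the same $f$ and with $D_i^0=E_i+\gamma_i\delta_0$. Its solutions have masses $\rho_i-4\pi m_i$.

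Omitting terms with zero coefficient, we set
\[
\Phi_\nu(y)=2\sum_{p_k\ne t_\nu}\alpha_{i(\nu)k}\ln|y-p_k|-2\sum_{\nu'\ne\nu}a_{\nu\nu'}n_{\nu'}\ln|y-t_{\nu'}| .
\]
The conditions $\nabla\Phi_\nu(t_\nu)=0$ at the free points read
\begin{equation}\label{bethe}
\sum_k\frac{\alpha_{i(\nu)k}}{t_\nu-p_k}=\sum_{\nu'\ne\nu}\frac{a_{\nu\nu'}\,n_{\nu'}}{t_\nu-t_{\nu'}}\qquad\text{for every free }\nu .
\end{equation}
These are the Bethe equations of the Gaudin model \cite{SV,MV}. We call a solution of \eqref{bethe} isolated, or nondegenerate, with respect to the positions of its free points.

Let $u^0$ solve the limit system. A sequence $u^\tau$ of solutions of \eqref{sys}, \eqref{poles}, with $\tau\to0$, is said to have \emph{type} $(u^0,\bt)$ if
\begin{align}
&u^\tau-u^0\longrightarrow0\quad\text{locally uniformly in }X\setminus\{0\},\label{outer}\\
&\tau^2e^{u_i^\tau(\tau y)}\,dy\rightharpoonup4\pi\sum_{i(\nu)=i}n_\nu\delta_{t_\nu}\quad\text{locally in }\C,\text{ for every }i.\label{inner}
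\end{align}
Our main results are the following.

\begin{thm}\label{main}
Let $\bt$ be a configuration.

\emph{(i)} If a sequence has type $(u^0,\bt)$, then $\bt$ satisfies \eqref{bethe}. Moreover there are points $t^\tau_\nu\to t_\nu$ such that, uniformly in a fixed neighbourhood of $0$,
\begin{equation}\label{profile}
\begin{split}
u_i^\tau(z)={}&\xi_i(z)+2\sum_k\alpha_{ik}\ln|z-\tau p_k|\\
&-\sum_\nu a_{i\nu}\ln\big(d_\nu\,\tau^{2(n_\nu+1+\gamma_{i(\nu)})}+|z-\tau t^\tau_\nu|^{2n_\nu}\big)+o(1),
\end{split}
\end{equation}
where $\xi_i=u_i^0-2\gamma_i\ln|z|$ and $4n_\nu^2d_\nu=\exp(\xi_{i(\nu)}(0)+\Phi_\nu(t_\nu))$.

\emph{(ii)} Let $\bt$ be an isolated solution of \eqref{bethe}. Suppose that the limit system has non-zero Leray--Schauder degree in a bounded open set $\mathcal O\subset C(X)^N$ of regular parts. Then for all small $\tau$ there is a solution $u^\tau$ of \eqref{sys}, \eqref{poles} such that every sequence $\tau\to0$ has a subsequence of type $(u^0,\bt)$, for some $u^0$ with regular part in $\mathcal O$.

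\emph{(iii)} Let $\bt$ be a nondegenerate solution of \eqref{bethe}, and $u^0$ a nondegenerate solution of the limit system. Then there is a family $u^\tau$ of type $(u^0,\bt)$, defined for all small $\tau$. These solutions are nondegenerate, and every sequence of type $(u^0,\bt)$ eventually belongs to this family.
\end{thm}

No resonance condition is imposed on $\rho$, and no symmetry or vanishing condition on $h$.

For a single equation we can dispense with \eqref{inner}. Let $N=1$, $s\ge2$, write $\alpha_k>0$ for the weights, and let $\gamma=\sum_k\alpha_k-2m>-1$ with $m\ge0$. Let $u^0$ solve \eqref{sys} with $D^0=E+\gamma\delta_0$. We say that $u^0$ is \emph{the limit of exactly $c$ solutions} if there are $c$ families of nondegenerate solutions, pairwise distinct for small $\tau$, which satisfy \eqref{outer} and eventually contain every sequence satisfying \eqref{outer}.

\begin{thm}\label{count}
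Let $N=1$ and let $u^0$ be nondegenerate.

\emph{(i)} Let $m$ and the $\alpha_k$ be integers. Assume either that each $\alpha_k$ equals $1$ or is at least $m$, or that $f=0$ near $0$. If $(p_1,\dots,p_s)$ lies outside a proper algebraic subset of $\C^s$, then $u^0$ is the limit of exactly $c$ solutions, where $c$ is the coefficient of $x^m$ in
\[
(1-x)\prod_{k=1}^s(1+x+\dots+x^{\alpha_k}).
\]

\emph{(ii)} For almost every choice of the $\alpha_k>0$ and of the $p_k$, the following holds. If $m=l+\sum_{k\in J}(1+\alpha_k)$ for some integer $l\ge0$ and some $J\subset\{1,\dots,s\}$, then $u^0$ is the limit of exactly $\binom{l+s-2}{l}$ solutions. Otherwise it is the limit of none.

In both cases the solutions are those of Theorem \ref{main}, and they satisfy \eqref{profile}.
\end{thm}

The number in (i) is the multiplicity of the $\mathfrak{sl}_2$-module of highest weight $\gamma$ in the tensor product of the modules of highest weights $\alpha_k$. Both theorems have global consequences.

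\begin{corollary}\label{global}
Let $N=1$, $E=0$, $\alpha_k=1$ for all $k$, and $\rho_1\notin4\pi\N$. Suppose that, for $0\le m\le s/2$, the limit equation with $\gamma=s-2m$ has $\mathcal N_m$ solutions, all nondegenerate. Then, for generic $p_k$ and small $\tau$, equation \eqref{mf} has exactly
\[
\sum_{0\le m\le s/2}\Big[\binom sm-\binom s{m-1}\Big]\mathcal N_m
\]
solutions, all nondegenerate. In particular, on the round sphere with $h\equiv1$, $s=2m$ and $8\pi m<2\rho_1<8\pi(m+1)$, the number of solutions is the Catalan number $\frac1{m+1}\binom{2m}m$.
\end{corollary}

\begin{corollary}\label{toda}
Let $A$ be the Cartan matrix of $SU(N+1)$, let $X$ and $h_i$ be arbitrary, and let $4\pi m_i<\rho_i<4\pi(m_i+1)$ with integers $m_i\geq0$. Take $D_1=\sum_{k=1}^s\delta_{\tau p_k}$ and $D_i=0$ for $i>1$. Suppose that $(s-m_1,m_1-m_2,\dots,m_{N-1}-m_N,m_N)$ is a partition. Then, for generic $p_k$ and small $\tau$, system \eqref{mf} has at least as many solutions as there are standard Young tableaux of this shape.
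\end{corollary}

At the endpoint $2\rho_1=8\pi(m+1)$, the solutions on the sphere come from rational functions with prescribed critical points, and the Catalan number is classical \cite{Go,EG}. The counts of solutions of \eqref{bethe} that we use are due to Heine and Stieltjes, to Scherbak and Varchenko \cite{SV}, and to Mukhin and Varchenko \cite{MV}.

Our construction is a reduction in the spirit of \cite{BP,EGP,DKM}. The bubbles have sizes given by different powers of $\tau$, and to handle them together we take as unknowns their mass densities, each written in its own variable. The whole problem then becomes a small Lipschitz perturbation of a system independent of $\tau$.

We note what is not proved. Theorem \ref{count} is not extended to systems, where several components may blow up at the same point. It does not cover integer weights $2\le\alpha_k\le m-1$ with general $f$; in that case Theorem \ref{main} still gives at least $c$ solutions. Blow-up with concentration is not considered.

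\section{Blow-up at collapsing poles: reduction to a limiting problem.}\label{sec_red}

For $n\ge1$ let
\[
\omega_n(x)=\frac{4n^2|x|^{2n-2}}{(1+|x|^{2n})^2},\qquad\int_\C\omega_n=4\pi n .
\]
We shall use two known results.

\begin{thmx}[\cite{Li,BT,BCLT}]\label{A}
Let $e^{v}=|y|^{2n-2}e^{\xi}$, where $\xi$ is a sequence of solutions of $\Delta\xi+2e^v=g$ in a disc $B$ centered at $0$, with $g$ bounded in $L^\infty$. Suppose that $\int_Be^v$ and the oscillation of $\xi$ on $\partial B$ are bounded, and that $0$ is the only blow-up point of $\xi$. Then $e^v\rightharpoonup4\pi n\delta_0$.

If $n=1$ or $n\notin\N$, there are $\lambda\to0$ and $t\to0$, with $t=0$ when $n\ne1$, such that $\lambda^2e^{v(t+\lambda x)}/\omega_n(x)$ tends to $1$ locally uniformly in $x$, and is bounded for $t+\lambda x$ in compact subsets of $B$.
\end{thmx}

In the references $g$ is absorbed into a Lipschitz coefficient of the exponential.

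\begin{thmx}[\cite{Su}]\label{B}
If $v\in C^2(B_r)$ satisfies $-\Delta v\le2e^v$ and $\sigma=\int_{B_r}e^v<4\pi$, then $\pi r^2e^{v(0)}\le\sigma(1-\sigma/4\pi)^{-2}$.
\end{thmx}

When $D\ge0$, each component of a solution of \eqref{sys} satisfies $-\Delta u_i\le2e^{u_i}+C$. Theorem \ref{B} then bounds $u_i$ from above wherever its local mass stays below $4\pi$. To see this, add a multiple of $|z|^2$, replace $\ln|z|^2$ by $\ln(\delta+|z|^2)$ at the poles, and let $\delta\to0$.

\medskip

Let $Y$ be the space of continuous functions on $\C$ with finite norm
\[
\|\eta\|=\sup_x\,(1+|x|)^{-3/4}|\eta(x)| .
\]
For $\eta\in Y$ set $V\eta(x)=-\frac1{2\pi}\int\ln|x-x'|\,\eta(x')\omega_n(x')\,dx'$. Since $\eta\omega_n=O((1+|x|)^{-13/4})$, we have
\begin{equation}\label{V}
|V\eta|\le C\|\eta\|\ln(2+|x|),\qquad|\nabla V\eta|\le\frac{C\|\eta\|}{1+|x|}.
\end{equation}
Also $V1=-\ln(1+|x|^{2n})$. Let $Z_0=\frac{1-|x|^{2n}}{1+|x|^{2n}}$ and, only when $n=1$, let $Z_l=\frac{x_l}{1+|x|^2}$ for $l=1,2$. Each $Z_l$ has zero integral against $\omega_n$.

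Denote by $Y^\perp$ the subspace of $Y$ orthogonal to all the $Z_l$ with respect to $\omega_n$. Let $\Pi$ be the orthogonal projection along $Z_1,Z_2$ if $n=1$, and the identity otherwise. The next lemma is proved in the Appendix.

\begin{lemma}\label{lin}
If $n=1$ or $n\notin\N$, then $\mathcal B(\eta,c)=\eta-2V\eta-c$ defines an isomorphism from $Y^\perp\times\R$ onto $\Pi Y$.
\end{lemma}

From now on we fix a configuration $\bt^0$. We use the variables
\[
z=\tau y,\qquad y=t_\nu+\lambda_\nu x,
\]
and we drop the index $\nu$ when a single bubble is involved, writing $i=i(\nu)$. Choose $r>0$ so small that $B_{20r}(t_\nu^0)$ contains no other point $t^0_{\nu'}$ with $a_{\nu\nu'}\neq0$, and no $p_k\ne t^0_\nu$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_r$ and supported in $B_{2r}$, and put $\chi_\nu(y)=\chi(y-t^0_\nu)$.

\medskip

\underline{The unknowns} are $\bx=(w,t,\ell,\zeta)$, where
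\begin{itemize}
\item $w\in C(X)^N$;
\item $|t_\nu-t_\nu^0|\le r/2$ for free $\nu$, while $t_\nu=t_\nu^0$ for pinned $\nu$;
\item $\ell_\nu\in\R$ and $\zeta_\nu\in Y^\perp\times\R$, the space $Y^\perp$ being taken with $n=n_\nu$.
\end{itemize}
They determine
\[
\lambda_\nu=\eps_\nu e^{\ell_\nu},\qquad(\eta_\nu,c_\nu)=\eps_\nu^{2/3}\zeta_\nu,\qquad\text{where }\eps_\nu=\tau^{(1+\gamma_{i(\nu)})/n_\nu}\to0 .
\]
Define $\eta'$ by $1+\eta'=\chi(\lambda x/3)(1+\eta)$. Let $\mu_\nu$ be the image on $X$ of the measure $(1+\eta')\omega_n\,dx$, and let $M_\nu$ be its mass. We set
\begin{gather*}
S_i=\sum_\nu a_{i\nu}G\mu_\nu-4\pi GD_i^\tau,\qquad W_i=\Big(1-\sum_{i(\nu)=i}\chi_\nu\Big)e^{S_i},\\
b_i=f_i+4\pi|D_i^\tau|-\sum_\nu a_{i\nu}M_\nu,\\
\hat w_i=(1-\Delta)^{-1}\Big(w_i+\sum_ja_{ij}W_je^{w_j}-b_i\Big).
\end{gather*}
The function $u=w+S$ solves \eqref{sys}, \eqref{poles} as soon as
\begin{equation}\label{two}
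w=\hat w,\qquad\mu_\nu=\chi_\nu\,e^{\hat w_{i}+S_{i}}\quad\text{for all }\nu .
\end{equation}
Indeed, $\Delta S_i=4\pi D_i^\tau-\sum_\nu a_{i\nu}\mu_\nu+f_i-b_i$, and \eqref{two} gives $e^{u_j}=W_je^{w_j}+\sum_{i(\nu)=j}\mu_\nu$.

Let $\hat w^0$ be defined like $\hat w$, with $S^0=-4\pi GD^0$, $W^0=e^{S^0}$ and $b^0=f+4\pi|D^0|$. Then $w=\hat w^0$ if and only if $w+S^0$ solves the limit system. The degree in Theorem \ref{main} is that of the map $w\mapsto w-\hat w^0$.

We now write the second equation of \eqref{two} in the variable $x$. Let $U_\nu(z)=-\frac1{2\pi}\int\ln|z-z'|\,d\mu_\nu(z')$, so that
\begin{equation}\label{U}
U_\nu=-\frac{M}{2\pi}\ln(\tau\lambda)-\ln(1+|x|^{2n})+V\eta'(x).
\end{equation}
Define $\Psi_\nu$ on $B_{3r}(t^0_\nu)$ by
\[
(\hat w_i+S_i)(\tau y)=2U_\nu+2(n-1)\ln|y-t|+(2\gamma_i+4n)\ln\tau+\Psi_\nu(y),
\]
and put
\[
K(x)=\chi_\nu(t+\lambda x)\,e^{\Psi_\nu(t+\lambda x)-\Psi_\nu(t)},\qquad\psi=2V\eta+c .
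\]
Consider the equations
\begin{gather}
1+\eta=Ke^\psi,\label{bub}\\
c=\Psi_\nu(t)-2n\ell-\ln(4n^2)-\frac{M-4\pi n}{\pi}\ln(\tau\lambda).\label{scale}
\end{gather}
If \eqref{bub} holds, then $1+\eta$ vanishes outside the support of $\chi_\nu$, so $\eta'=\eta$. By \eqref{U} and the identity $\tau^{2+2\gamma_i}\lambda^{-2n}=e^{-2n\ell}$, equations \eqref{bub} and \eqref{scale} then give exactly the second equation of \eqref{two}.

With $g=Ke^\psi-1-\psi$, equation \eqref{bub} reads $\mathcal B(\eta,c)=g$. By Lemma \ref{lin}, our problem becomes $\F_\tau(\bx)=0$, where $\F_\tau$ has the components
\[
w-\hat w,\qquad\frac1{\pi\lambda}\int Z_l\,g\,\omega_1\quad(\nu\text{ free},\ l=1,2),\qquad\frac{c-c^*}{2n},\qquad\zeta-\eps^{-2/3}\mathcal B^{-1}\Pi g ,
\]
and $c^*$ is the right-hand side of \eqref{scale}. We compare it with the map $\F_0$ whose components are
\[
w-\hat w^0,\qquad\nabla\Phi_\nu(t_\nu)\quad(\nu\text{ free}),\qquad\ell-\frac{\hat\xi_i+\Phi_\nu(t_\nu)-\ln(4n^2)}{2n},\qquad\zeta .
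\]
Here $\hat\xi_i$ is the value at $0$ of $\hat w^0_i+S_i^0-2\gamma_i\ln|z|$.

Let $\bx$ range in a fixed bounded convex set. We write $O_1(F)$ for a quantity which is bounded by $CF$ and has Lipschitz constant at most $CF$ with respect to $\bx$. The letter $\beta$ denotes a positive exponent which may decrease from line to line.

\begin{proposition}\label{red}
As $\tau\to0$ we have $\F_\tau=\F_0+O_1(\tau^\beta)$. The maps $\F_\tau$ and $\F_0$ are compact perturbations of the identity.
\end{proposition}

\begin{proof}
We begin with the potentials. Since $\|1-\chi(\lambda\,\cdot/3)\|\le C\lambda^{3/4}$, we have $\eta'=O_1(\eps^{2/3})$ in $Y$. Hence $M=4\pi n+O_1(\eps^{2/3})$. Near $0$ the Green function is $-\frac1{2\pi}\ln|z-z'|$ plus a smooth function. So \eqref{U} gives, in a fixed disc around $0$,
\begin{equation}\label{S}
\begin{split}
S_i={}&S_i^0-2\gamma_i\ln|z|+2\sum_k\alpha_{ik}\ln|z-\tau p_k|\\
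&-\sum_\nu a_{i\nu}\ln\big((\tau\lambda_\nu)^{2n_\nu}+|z-\tau t_\nu|^{2n_\nu}\big)+\sum_\nu a_{i\nu}e_\nu+O_1(\tau^\beta),
\end{split}
\end{equation}
where $e_\nu=V\eta'_\nu(x)$. By \eqref{V} we have $|e_\nu|\le C\tau^\beta$, and the derivatives of $e_\nu$ with respect to $\bx$, at fixed $y$, are bounded by $C\tau^\beta(1+(\lambda_\nu+|y-t_\nu|)^{-1})$. Outside this disc, $S_i=S^0_i+O_1(\tau^\beta)$.

\medskip
\underline{Claim 1}: $\hat w=\hat w^0+O_1(\tau^\beta)$ in $C(X)$, and $\hat w=O_1(1)$ in $C^{0,\beta}(X)$.
\smallskip

Fix a large $R$. For $|z|\ge R\tau$, formula \eqref{S} gives $W_j=W_j^0(1+O_1(\tau^\beta+\tau/|z|))$. For $|z|\le R\tau$ we have
\begin{equation}\label{W}
W_j=O_1(\tau^{2\gamma_j}).
\end{equation}
Indeed, $W_j$ vanishes near the bubbles of colour $j$. A bubble of another colour with $a_{j\nu}\ne0$ contributes the factor $(\lambda_\nu^{2n_\nu}+|y-t_\nu|^{2n_\nu})^{|a_{j\nu}|}$, which absorbs the singular factor $(\lambda_\nu+|y-t_\nu|)^{-1}$ in the derivatives.

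Since $\gamma_j>-1$, it follows that $W_j=W_j^0+O_1(\tau^\beta)$ in $L^q(X)$ for some $q>1$. Moreover $b=b^0+O_1(\tau^\beta)$, and elliptic estimates prove the claim.

\medskip

Next we use the norm
\[
\|\varphi\|_*=\|\varphi\|_{C^1}+\sup\frac{|\nabla\varphi(y)-\nabla\varphi(y')|}{|y-y'|\ln(2+|y-y'|^{-1})}\qquad\text{on }B_{3r}(t^0_\nu).
\]
It is controlled by the suprema of $|\varphi|$ and $|\Delta\varphi|$ on $B_{4r}(t^0_\nu)$.

\medskip
\underline{Claim 2}: $\Psi_\nu=\hat\xi_i+\Phi_\nu+O_1(\tau^\beta)$ in the norm $\|\cdot\|_*$.
\smallskip

On $B_{4r}(t_\nu^0)$ the function $\hat w_i(\tau y)-\hat w^0_i(0)$ is $O_1(\tau^\beta)$, by Claim 1. So is its Laplacian in $y$, by \eqref{W} and because $2+2\gamma_j>0$. The measures $\mu_{\nu'}$ with $\nu'\ne\nu$ and $a_{\nu\nu'}\ne0$ vanish on this disc. Their potentials $U_{\nu'}$ are therefore harmonic there, and equal to $-2n_{\nu'}\ln(\tau|y-t_{\nu'}|)+O_1(\tau^\beta)$ by \eqref{U}. The remaining terms come from the smooth part of the Green function and are constant up to $O_1(\tau^\beta)$. The constants are those in \eqref{S}, which proves the claim.

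\medskip
\underline{Claim 3}: $g=O_1(\eps^{3/4})$ in $Y$, and for free $\nu$,
\[
\frac1{\pi\lambda}\int Z_l\,g\,\omega_1=\partial_l\Phi_\nu(t)+O_1(\tau^\beta).
\]

Let $e$ be the error term in Claim 2. The difference $e(t+\lambda x)-e(t)$, and its variations with respect to $e$ and $\ell$, are $O(\tau^\beta\lambda|x|)$. Its derivative in $t$ is larger by at most the factor $\ln(2+(\lambda|x|)^{-1})$. The function $\Phi_\nu$ is smooth in all its arguments, and $\chi_\nu=1$ near $t$. Hence $K=O_1(1)$ and, for all $x\in\C$,
\begin{equation}\label{K}
K-1=\lambda x\cdot\nabla\Phi_\nu(t)+O_1\Big((\lambda|x|)^{3/2}+\tau^\beta\lambda|x|\ln\big(2+\tfrac1{\lambda|x|}\big)\Big).
\end{equation}
In particular $K-1=O_1((\lambda|x|)^\kappa)$ for $\kappa=2/3$ and for $\kappa=3/4$. Now write
\begin{equation}\label{g}
g=(K-1)+(K-1)(e^\psi-1)+(e^\psi-1-\psi).
\end{equation}
By \eqref{V} we have $\psi=O_1(\eps^{2/3}\ln(2+|x|))$, so $e^{|\psi|}\le C(1+|x|)^{1/24}$ for small $\tau$. Thus the last two terms of \eqref{g} are $O_1(\eps^{4/3})$ in $Y$, while the first is $O_1(\eps^{3/4})$.

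For the second assertion we integrate \eqref{K} against $Z_l\omega_1$, using
\[
\int Z_l\,x_{l'}\,\omega_1=\pi\delta_{ll'},\qquad\int|Z_l|\,|x|^{3/2}\omega_1<\infty .
\]
After division by $\lambda$, the total error is $O_1(\eps^{1/2}+\tau^\beta|\ln\eps|+\eps^{1/3})$. This proves Claim 3.

\medskip

The three claims give the estimate for each component of $\F_\tau$. Finally, the functions $\hat w$ are bounded in $C^{0,\beta}$. The functions $g$ are locally equicontinuous and, for fixed small $\tau$, grow at most like $|x|^{1/24}$, so they form a precompact set in $Y$. This gives the compactness.
\end{proof}

\section{Existence and uniqueness of blow-up solutions.}

We first show that the reduction loses no solution of the given type.

\begin{proposition}\label{capture}
Let $u^\tau$ be a sequence of type $(u^0,\bt^0)$. Then, for small $\tau$, we have $u^\tau=w+S$ for a zero $\bx^\tau$ of $\F_\tau$. Moreover $w\to u^0-S^0$ uniformly, $t\to t^0$, $\zeta\to0$, and $\ell$ is bounded.
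\end{proposition}

\begin{proof}
Write $u=u^\tau$ and $\tilde u_i(y)=u_i(\tau y)+2\ln\tau$. Define $\mu_\nu=\chi_\nu e^{u_{i(\nu)}}$, then $S$, $W$ and $b$ as before, and let $w=u-S$. Then \eqref{two} holds.

By \eqref{inner}, $M_\nu\to4\pi n_\nu$. The total masses of $u_j$ and $u_j^0$ differ by $4\pi m_j$, so \eqref{outer} gives
\begin{equation}\label{noatom}
W_je^{w_j}\rightharpoonup e^{u^0_j}\quad\text{as measures on }X.
\end{equation}
By \eqref{inner} and Theorem \ref{B}, $\tilde u_j$ is locally bounded from above away from the points $t^0_\nu$ of colour $j$.

\medskip
\underline{Claim 1}: $w\to u^0-S^0$ uniformly on $X$.
\smallskip

Near $0$ we have
\[
G\mu_\nu\ge-\frac{M_\nu}{2\pi}\ln(\tau+|z|)-C .
\]
The opposite inequality, with another constant, holds where $\chi_\nu<1$, because $e^{\tilde u_{i(\nu)}}$ is bounded near the cut-off region. Since $a_{j\nu}\le0$ when $i(\nu)\ne j$, we obtain
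\[
W_j\le C(\tau+|z|)^{2\gamma_j-o(1)} .
\]
So $W_j$ is bounded in $L^q$ for some $q>1$.

Away from $0$ the claim follows from \eqref{outer}. By \eqref{noatom}, the $L^1$ norm of $\Delta w$ on a small fixed disc is as small as we wish. The Brezis--Merle inequality \cite{BM} then bounds $e^{|w|}$ there in $L^Q$, for any prescribed $Q$. Hence $\Delta w$ is bounded in $L^{q'}$ for some $q'>1$, and the claim follows.

\medskip

As in the proof of Proposition \ref{red}, we deduce that on $B_{3r}(t_\nu^0)$,
\begin{equation}\label{psi}
|\nabla\Psi_\nu|\le C,\qquad|\Psi_\nu|\le C+C|\ln\tau|\sum_{\nu'}|M_{\nu'}-4\pi n_{\nu'}| .
\end{equation}

On $B_{4r}(t^0_\nu)$, the components interacting with $\tilde u_i$ have bounded densities. Also $\tilde u_i$ has bounded oscillation on the boundary of this disc, as one reads from $u=w+S$. Thus Theorem \ref{A} applies, and gives $\lambda\to0$ and $t\to t^0$ such that the density of $\mu_\nu$ in the variable $x$ is $(1+\eta)\omega_n$, with $\eta$ bounded and tending to zero locally uniformly.

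The conditions $\eta\in Y^\perp$ read $\int Z_l((y-t)/\lambda)\,d\mu_\nu=0$. For the limiting measure $\omega_n\,dx$, these equations have a nondegenerate zero at the given center and scale. We may therefore achieve them by changing $\lambda$, and also $t$ if $\nu$ is free, by $o(\lambda)$. We still have $\|\eta\|\to0$.

Define $\ell$ by $\lambda=\eps e^\ell$, and $c$ by \eqref{scale}. Then \eqref{bub} holds, and its value at $x=0$ shows that $c\to0$.

\medskip
\underline{Claim 2}: $\|\eta\|+|c|\le C\lambda^{3/4}$, and $\ell$ is bounded.
\smallskip

Let $\delta=\|\eta\|+|c|\to0$. By \eqref{psi}, $|K-1|\le C\min\{1,\lambda|x|\}$. Lemma \ref{lin} and \eqref{g} give
\[
\delta\le C\|g\|\le C(\lambda^{3/4}+\lambda^{2/3}\delta+\delta^2),
\]
which proves the first assertion. In particular $M-4\pi n=O(\lambda^{3/4})$.

Now \eqref{scale} and \eqref{psi} give $\ell=o(|\ln\tau|)+o(1)$, so that $\lambda=\eps\,\tau^{o(1)}$. Consequently $M_\nu-4\pi n_\nu=O(\tau^\beta)$ for every $\nu$. Using \eqref{psi} and \eqref{scale} again, we find that $\ell$ is bounded.

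\medskip

Finally $\zeta=\eps^{-2/3}(\eta,c)=O(\eps^{1/12})$, and $\F_\tau(\bx^\tau)=0$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\bt^0=\bt$.

(i) By Propositions \ref{capture} and \ref{red}, $\F_0(\bx^\tau)\to0$. The second component gives \eqref{bethe}. The third gives $e^{2n_\nu\ell_\nu}\to d_\nu$. Then \eqref{profile} follows from \eqref{S}.

Conversely, suppose that zeros $\bx^\tau$ of $\F_\tau$ converge to a zero $(w,t^0,\ell,0)$ of $\F_0$. By \eqref{S} and \eqref{W}, the corresponding solutions have type $(w+S^0,\bt)$.

(ii) Let $\Omega$ be the product of $\mathcal O$, a small ball around $t^0$, a large ball in $\ell$, and the unit ball in $\zeta$. The norm of $\F_0$ is bounded away from zero on $\partial\Omega$. By deforming its third component linearly to $\ell$, we see that its degree on $\Omega$ is the product of two numbers: the degree of $w-\hat w^0$ on $\mathcal O$, and the local degree of $t\mapsto(\nabla\Phi_\nu(t_\nu))_\nu$ at $t^0$.

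The latter map is the complex conjugate of a holomorphic map with an isolated zero, so its local degree is not zero. By Proposition \ref{red}, $\F_\tau$ has a zero in $\Omega$ for all small $\tau$. By compactness, these zeros subconverge to zeros of $\F_0$.

(iii) Let $\bx^0$ be the zero of $\F_0$ corresponding to $(u^0,\bt)$. The map $\F_0$ is $C^1$ and its differential at $\bx^0$ is triangular. The first diagonal block is an injective compact perturbation of the identity, because $u^0$ is nondegenerate. The second is invertible because $\bt$ is nondegenerate. The other two are the identity.

By Proposition \ref{red} and the contraction principle, there is a ball around $\bx^0$, independent of $\tau$, in which $\F_\tau$ has exactly one zero $\bx^\tau$ for small $\tau$. Moreover $\bx^\tau\to\bx^0$, and in this ball
\begin{equation}\label{inj}
\|\bx-\bx'\|\le C\|\F_\tau(\bx)-\F_\tau(\bx')\| .
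\end{equation}
By Proposition \ref{capture} and the proof of (i), every sequence of type $(u^0,\bt)$ eventually comes from a zero in this ball. This proves existence and uniqueness.

It remains to prove nondegeneracy. Fix a small $\tau$, and let $\varphi$ solve the linearized system at $u^\tau$. For small real $\sigma$, the function $u^\tau+\sigma\varphi$ solves \eqref{sys} with $f$ replaced by $f+O(\sigma^2)$, the error being measured in $L^\infty$. Define its coordinates $\bx_\sigma$ as in the proof of Proposition \ref{capture}. The orthogonality conditions determine $t$ and $\lambda$ continuously, so $\bx_\sigma\to\bx^\tau$ as $\sigma\to0$.

The function $f$ enters $\F_\tau$ only through $\hat w$, which changes by $O(\sigma^2)$ in $C^1(X)$. Hence $\F_\tau(\bx_\sigma)=O(\sigma^2)$, and \eqref{inj} gives $\bx_\sigma-\bx^\tau=O(\sigma^2)$. For fixed $\tau$ the function $w+S$ depends on $\bx$ in a Lipschitz way. Thus $\sigma\varphi=O(\sigma^2)$, and $\varphi=0$.
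\end{proof}

\begin{proof}[Proof of Corollary \ref{toda}]
The partition condition implies that all $\gamma_i\ge0$. The limit system has masses $\rho_i-4\pi m_i\in(0,4\pi)$.

We replace $b^0$ by $\kappa b^0$, with $\kappa\in(0,1]$, which multiplies the masses by $\kappa$. Theorem \ref{B} gives $e^{u_i}\le C\kappa$ for all solutions. So $w-\ln\kappa$ is bounded and has oscillation $O(\kappa)$. For small $\kappa$, the implicit function theorem shows that there is exactly one solution, and that it is nondegenerate. The degree of the limit system on a large ball is therefore $\pm1$.

By \cite{MV}, for generic $p_k$ the equations \eqref{bethe}, with $m_i$ free points of colour $i$, have nondegenerate solutions whose Bethe vectors form a basis of the space of singular vectors of weight $\gamma$ in $(\C^{N+1})^{\otimes s}$. By Schur--Weyl duality, the dimension of this space is the stated number of tableaux. We apply Theorem \ref{main}(ii) to each of these configurations. The resulting solutions are distinct for small $\tau$, by \eqref{inner}.
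\end{proof}

\section{Exact multiplicity for the Liouville equation.}

In this section $N=1$ and $\alpha=\sum_k\alpha_k$. We consider a sequence $u=u^\tau$ satisfying only \eqref{outer}, and set $\tilde u(y)=u(\tau y)+2\ln\tau$. Comparing total masses, we have $e^u\rightharpoonup e^{u^0}+4\pi m\delta_0$.

Our main tool is the function $T=u_{zz}-\frac12u_z^2$. Near $0$ and away from the poles, the equation gives
\begin{equation}\label{T}
\partial_{\bar z}T=\tfrac14(f_z-fu_z).
\end{equation}
The same identity holds for $\tilde T=\tilde u_{yy}-\frac12\tilde u_y^2$, with $\tilde f(y)=\tau^2f(\tau y)$ in place of $f$.

\begin{lemma}\label{neck}
Along a subsequence, $e^{\tilde u}\rightharpoonup4\pi\sum_\nu n_\nu\delta_{t_\nu}$ with distinct points $t_\nu$. Here $n_\nu=1+\alpha_k$ if $t_\nu=p_k$, and $n_\nu=1$ if $t_\nu$ is not a pole. Moreover $\sum_\nu n_\nu=m$.
\end{lemma}

\begin{proof}
We apply to $\tilde u$ the alternative of \cite{BM,BT}. The bounded oscillation needed in Theorem \ref{A} follows from the Green representation formula. Along a subsequence, either $\tilde u$ converges to an entire solution, or $e^{\tilde u}$ converges to a possibly empty sum of atoms with the stated masses and tends to zero locally uniformly elsewhere. In both cases the limit has mass $4\pi m'$ with $m'\le m$.

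In the first case, the mean $\bar u(R)$ of the limit over $|y|=R$ satisfies $R\bar u'(R)\ge2\alpha-4m'\ge2\gamma>-2$ for large $R$. By Jensen's inequality, this contradicts the finiteness of the mass. So the second case holds.

By the Green formula, away from the poles and the atoms,
\begin{equation}\label{Q}
\tilde u_y\longrightarrow\frac{Q'}{Q}\quad\text{in }C^1_{loc},\qquad Q(y)=\prod_k(y-p_k)^{\alpha_k}\prod_\nu(y-t_\nu)^{-2n_\nu}.
\end{equation}
Since $u_z$ is bounded in $L^1$, identity \eqref{T} shows that the values of $\frac1{2\pi i}\oint zT\,dz$ on $|z|=\delta$ and on $|z|=R\tau$ differ by $O(\delta)$. For $R$ large, the second value tends to $\frac12(1-(1+\alpha-2m')^2)$, by \eqref{Q}.

As $\tau\to0$ and then $\delta\to0$, the first value tends to $\frac12(1-(1+\gamma)^2)$. Indeed, by rescaled elliptic estimates, the first and second derivatives of $u^0-2\gamma\ln|z|$ are $o(|z|^{-1})$ and $o(|z|^{-2})$ respectively. As $1+\alpha-2m'\ge1+\gamma>0$, we conclude that $m'=m$.
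\end{proof}

The last step is the Pohozaev argument of \cite{LLWY,Ta}. Lemma \ref{neck} shows that the subsequence has a type in the sense of the Introduction, unless an atom sits at a pole of integer weight. We now exclude this.

\begin{lemma}\label{residue}
Under the assumptions of Theorem \ref{count}(i), all residues of the rational function $Q$ vanish.
\end{lemma}

\begin{proof}
Suppose first that $f=0$ near $0$. By Liouville's formula, $T$ is the Schwarzian derivative of a meromorphic function on a fixed disc. So the equation $\varphi''+\frac12\tilde T\varphi=0$ has monodromy $\pm1$ along every loop avoiding the poles. This property passes to the limit. By \eqref{Q}, the limit of $\tilde T$ is the Schwarzian derivative of a primitive of $Q$. That primitive is therefore single-valued.

In the other case, a pole with $\alpha_k\ge m$ cannot carry an atom, since $1+\alpha_k>m$. Thus each atom is either a regular point or a simple pole. Translate the given atom to $y=0$, and put
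\[
J_l(\delta)=\frac1{2\pi i}\oint_{|y|=\delta}y^{-l}\,\tilde T\,dy,\qquad l=0,1 .
\]
By \eqref{T}, for a small fixed $\delta$,
\begin{equation}\label{J}
J_l(\delta)-J_l(0^+)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{B_\delta}y^{-l}(\tilde f_y-\tilde f\tilde u_y)=O(\tau^2).
\end{equation}
To justify the last bound, note that on $B_\delta$ the function $\tilde u_y$ is the sum of a bounded function and of an integral of the kernels $(y-y')^{-1}$ against a measure of bounded mass. This settles $l=0$. For $l=1$ we use in addition that $\tilde f=\tilde f(0)+O(\tau^3|y|)$, and that
\[
\Big|\int_{B_\delta}\frac{dy_1dy_2}{y(y-y')}\Big|=\pi\min\Big\{1,\frac{\delta^2}{|y'|^2}\Big\}\quad\text{for }y'\ne0 ,
\]
while the principal value vanishes for $y'=0$.

At a regular point, write $Q=y^{-2}e^{q(y)}$ with $q$ holomorphic. We have $J_0(0^+)=0$, while $J_0(\delta)\to2q'(0)$ by \eqref{Q}. Hence $q'(0)=0$, and the residue vanishes.

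At a simple pole, write $\tilde u=2\ln|y|+\xi$ with $\xi$ smooth. Then
\[
\tilde T=-\frac3{2y^2}-\frac{\xi_y(0)}y-\xi_{y\bar y}(0)\frac{\bar y}y-\frac12\xi_y(0)^2+O(|y|),
\]
so that $J_1(0^+)=-\frac12J_0(0^+)^2$. Here $Q=y^{-3}e^{q(y)}$, and \eqref{Q} gives
\[
J_0(\delta)\to3q'(0),\qquad J_1(\delta)\to4q''(0)-\tfrac12q'(0)^2 .
\]
By \eqref{J} we obtain $q''(0)+q'(0)^2=0$, which again says that the residue vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
(i) Suppose that some atom sits at a pole. By Lemma \ref{residue}, $Q$ has a rational primitive $P$. Its critical points in $\C$ are the $p_k$, at least one of them is a multiple pole of $P$, and $P(\infty)=\infty$ because $\gamma\geq0$. So $P$ has at most $s-1$ finite critical values.

A rational function of given degree with a pole at infinity is determined by its critical values, up to finitely many choices and an affine change of the variable. Hence the pairs $(aP+b,\,p)$ arising in this way, with $a\neq0$, lie in an algebraic family of dimension at most $(s-1)+2$. The projection of this family to $p=(p_1,\dots,p_s)$ has fibres of dimension at least $2$, because of the parameters $a$ and $b$. Its image therefore lies in a proper algebraic subset of $\C^s$.

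For $p$ outside this subset, every sequence satisfying \eqref{outer} has a subsequence of type $(u^0,\bt)$, where $\bt$ consists of $m$ free points. By Theorem \ref{main}(i), $\bt$ solves \eqref{bethe}. By \cite[Theorem 1]{SV}, for generic $p$ and $\sum_k\alpha_k\ge2m$ there are exactly $c$ such configurations, all nondegenerate. Theorem \ref{main}(iii) completes the proof.

(ii) We may assume that $1,\alpha_1,\dots,\alpha_s$ are rationally independent. By Lemma \ref{neck}, every sequence satisfying \eqref{outer} has a subsequence of type $(u^0,\bt)$, where $\bt$ has $l$ free points and has pinned points at the $p_k$, $k\in J$. Thus $m=l+\sum_{k\in J}(1+\alpha_k)$, and this relation determines $l$ and $J$. The equations \eqref{bethe} are those for $l$ free points and no pinned point, with $\alpha_k$ replaced by $-\alpha_k-2$ for $k\in J$.

Consider the set of complex weights and distinct points $p_k$ for which the equations for $l$ free points have exactly $\binom{l+s-2}l$ unordered solutions, all nondegenerate. This is a constructible subset of $\C^{2s}$. By the Heine--Stieltjes theorem (see \cite[Section 1]{SV}), it contains all data with negative weights and real points. It is therefore Zariski dense, and so it contains the complement of a proper algebraic subset.

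We discard the corresponding null set of data for each of the countably many pairs $(l,J)$, and conclude by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Let $u^\tau$ be any sequence of solutions with $\tau\to0$. Since $2\rho_1\notin8\pi\N$, the quantization theorem \cite[Theorem 3]{Ta} excludes blow-up with concentration. It also shows that a subsequence satisfies \eqref{outer}, where $u^0$ solves the limit equation for an integer $m\ge0$. The integrability of $e^{u^0}$ forces $2m\le s$. The formula now follows from Theorem \ref{count}(i).

Consider the sphere with $s=2m$. The limit equation of index $m$ has no pole, and its parameter $2\rho_1-8\pi m$ lies in $(0,8\pi)$. Its only solution is constant \cite{CK,Lin}. This solution is nondegenerate, because the first positive eigenvalue of the round sphere of unit area is $8\pi$.

For $m'<m$, the limit equation has one pole of weight $\gamma=2(m-m')$. Its parameter $2\rho_1-8\pi m'$ lies in $(8\pi,8\pi(1+\gamma))$, and in this range there is no solution \cite{BLT}. The total number of solutions is thus $\binom{2m}m-\binom{2m}{m-1}=\frac1{m+1}\binom{2m}m$.
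\end{proof}

\section{Appendix: The Proof of Lemma \ref{lin}.}

By \eqref{V}, the operator $V$ is compact on $Y$. Hence $\mathcal B:Y\times\R\to Y$ is Fredholm of index one.

If $\mathcal B(\eta,c)=0$, then $\Delta\eta+2\omega_n\eta=0$ and $\eta$ grows at most logarithmically. The Fourier coefficient of $\eta$ of angular frequency $j\ge0$ is bounded at the origin, so it is a multiple of
\[
|x|^j\Big(j+n\,\frac{1-|x|^{2n}}{1+|x|^{2n}}\Big).
\]
This grows like $|x|^j$ unless $j=n$. Therefore $\eta$ is a combination of the functions $Z_l$.

Conversely, $Z_l-2VZ_l$ is harmonic with at most logarithmic growth, hence constant. So the kernel has dimension one if $n\notin\N$, and three if $n=1$. In both cases $Y^\perp\times\R$ is a complement of the kernel.

If $n\notin\N$, the index shows that $\mathcal B$ is onto. If $n=1$, its range has codimension two. For $l=1,2$ we have $2VZ_l=Z_l$, since both sides vanish at infinity. By the symmetry of $V$, the range is orthogonal to $Z_1$ and $Z_2$, and so it equals $\Pi Y$. \qed

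\end{document}
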